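\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\y{\mathbf y}
\newcommand\z{\mathbf z}
\newcommand\w{\mathbf w}
\newcommand\bY{\mathbf Y}
\newcommand\bZ{\mathbf Z}
\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\e{\mathbb E}
\newcommand\p{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\pto{\stackrel p\rightarrow}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\Large A determinant proof of the universality principle\\
for sample covariance matrices.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yaskov showed that a weak law of large numbers for quadratic forms allows one
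to replace the columns of a data matrix by conditionally Gaussian vectors
without changing the asymptotic spectrum of its sample covariance matrix. We
give a short proof of this theorem under the original assumptions. Instead of
the Stieltjes transform, we follow the logarithm of a ratio of two real
determinants, whose rank-one increments are visibly bounded and Lipschitz. The
same computation gives the two extensions of the theorem to $m$-dependent
observations.
\end{abstract}

\section{Introduction}

Many statistics of high-dimensional data are functions of the empirical
spectral distribution (ESD) of a sample covariance matrix. One therefore wants
to know when this distribution is asymptotically the same as for a Gaussian
sample. A statement of this kind is called a universality principle.

The link between universality and concentration of quadratic forms goes back
to Marchenko and Pastur \cite{MP}. It was developed by Girko and Gupta
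\cite{GG}, Bai and Zhou \cite{BZ}, and Pajor and Pastur \cite{PP}. Yaskov
\cite[Theorem~2.2]{Y14} obtained a very general version. It assumes no moments,
allows the matrix playing the role of the covariance to be random, and does not
require the ESD to converge. Related results for dependent data can be found
in \cite{Y17} and in the survey \cite{Y25}.

The proof in \cite{Y14}, like that of the variant in \cite[Lemma~3.4]{Y15},
exchanges the columns one by one in the trace of the resolvent at a non-real
point. A new column changes this trace by a quotient involving two complex
quadratic forms. Most of the work is spent on this quotient. One has to bound
it, keep its denominator away from zero, prove that it is stable under
perturbations, and extend the hypothesis to complex matrices (Lemmas 5.1--5.5
in \cite{Y14}). The direct arguments of \cite{Y16} and \cite[Section~4]{X} go
through a scalar equation for the limit, and cover the case in which the
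covariance is a multiple of the identity.

We keep the exchange of columns, but apply it to
\[
F(C)=\log\frac{\det(C+tI)}{\det(C+I)},\qquad t>1.
\]
A new column changes $F$ by $\log(1+a)-\log(1+b)$, where $a$ and $b$ are real
quadratic forms with $0\leqslant a\leqslant b\leqslant ta$. This expression is
$1$-Lipschitz in each of $a,b$ and lies in $[-\log t,0]$, however long the
column is. Nothing more has to be estimated. Complex numbers appear only at
the end, in one application of Montel's theorem. The same formula handles
the $m$-dependent Theorems 3.1 and 3.3 of \cite{Y14}, which there take six
further lemmas.

The individual tools are known. The use of Lindeberg's method for columns is
taken from \cite{GG,Y14}, and the use of bounded differences for spectral
statistics is standard \cite{GL}. The regularized log-determinant is the
Shannon transform of information theory, and its expression as an integral of
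the Stieltjes transform is well known \cite{TuV,HLN}. Lindeberg's method was
applied entry by entry to Wishart spectra and channel capacities in \cite{KM}.
Log-determinants also underlie the replacement principle of Tao and Vu
\cite{TV}. Resolvents at negative real points are used in \cite{Y15}, and
log-determinants in \cite{X}, to prove converses of the Marchenko--Pastur
theorem. Our contribution is to run the column exchange on a \emph{ratio} of
determinants. We have not met this argument elsewhere, although we could not
consult the full texts of \cite{Y17,Y25}.

Section 2 states the main theorem and Section 3 its extensions. Section 4
contains the proofs, apart from two short standard computations placed in the
Appendix.

\section{Universality for independent observations.}

We write $A\preceq B$ if $B-A$ is symmetric positive semi-definite, and denote
by $\cA_p$ the set of real $p\times p$ matrices with $0\preceq A\preceq I$.
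The Euclidean and spectral norms are $|x|$ and $\|A\|$. For a random variable
$\xi$, put $\|\xi\|_0=\e\min\{|\xi|,1\}$. This quantity is subadditive, and
$\|\xi_n\|_0\to0$ if and only if $\xi_n\pto0$. Throughout, $p=p(n)$ and
$p/n\to\rho\in(0,\infty)$ as $n\to\infty$.

For every $p$, we are given a random pair $(\y_p,\Sigma_p)$, where
$\y_p\in\bR^p$ and $\Sigma_p\succeq0$ is a real $p\times p$ matrix. The
hypotheses of \cite{Y14}, with the test matrices normalized, are the following
two limits as $p\to\infty$.

\smallskip\noindent
{\bf (A1)} $(\y_p^\top A_p\y_p-\tr(\Sigma_pA_p))/p\pto0$ for every nonrandom
sequence $A_p\in\cA_p$.

\noindent
{\bf (A2)} $\tr(\Sigma_p^2)/p^2\pto0$.

\smallskip
Let $\z_p=\Sigma_p^{1/2}\w_p$, where $\w_p$ is a standard normal vector
independent of $(\y_p,\Sigma_p)$. The hypotheses will be used only through
the number
\[
\delta_p=\sup_{A\in\cA_p}\big\|(\y_p^\top A\y_p-\z_p^\top A\z_p)/p\big\|_0 .
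\]

\begin{proposition}\label{gauss}
We have
\begin{equation}\label{delta}
\delta_p\leqslant
\sup_{A\in\cA_p}\big\|(\y_p^\top A\y_p-\tr(\Sigma_pA))/p\big\|_0
+\big\|(2\tr(\Sigma_p^2))^{1/2}/p\big\|_0 .
\end{equation}
Under $(A1)$ and $(A2)$, $\delta_p\to0$.
\end{proposition}

Let $\bY_{pn}$ and $\bZ_{pn}$ be $p\times n$ matrices, the first with i.i.d.\
columns distributed as $\y_p$ and the second with i.i.d.\ columns distributed
as $\z_p$. Nothing is assumed about the dependence between the two matrices,
or between different values of $n$. Set
\[
S_n=n^{-1}\bY_{pn}\bY_{pn}^\top,\qquad G_n=n^{-1}\bZ_{pn}\bZ_{pn}^\top .
\]

\begin{theorem}[{\cite[Theorem 2.2]{Y14}}]\label{main}
Assume $(A1)$ and $(A2)$. Then, with probability one,
\begin{equation}\label{st}
p^{-1}\tr(S_n-zI)^{-1}-p^{-1}\tr(G_n-zI)^{-1}\to0
\quad\text{for all }z\in\bC\setminus[0,\infty).
\end{equation}
\end{theorem}

\noindent{\bf Remark 1.} As in \cite[Remark 1]{Y14}, the columns may have
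different laws. Let $(\y_k,\Sigma_k)$, $1\leqslant k\leqslant n$, be
independent pairs in dimension $p$ (we omit their dependence on $n$). Let
$\bY_{pn}$ have columns $\y_k$, and let $\bZ_{pn}$ have columns
$\z_k=\Sigma_k^{1/2}\w_k$, where the $\w_k$ are i.i.d.\ standard normal vectors
independent of $(\Sigma_k)_{k\leqslant n}$. Then \eqref{st} holds a.s.\
provided that, for every $\varepsilon>0$,

\smallskip\noindent
{\bf (A3)} $n^{-1}\sum_{k}\sup_{A\in\cA_p}
\p(|\y_k^\top A\y_k-\tr(\Sigma_kA)|>\varepsilon p)\to0$,

\noindent
{\bf (A4)} $n^{-1}\sum_{k}\p(\tr(\Sigma_k^2)>\varepsilon p^2)\to0$.

\section{Universality for $m$-dependent observations.}

A sequence $(\xi_k)$ is called $m$-dependent if $(\xi_j)_{j\leqslant k}$ is
independent of $(\xi_j)_{j\geqslant k+m}$ for every $k$. Keep the notation of
Remark 1, but now let the pairs $(\y_k,\Sigma_k)$ be $m$-dependent, with
$m=m(n)$. Write $\e_k$ for the conditional expectation given the first $k$
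pairs. The additional hypothesis in \cite{Y14} is

\smallskip\noindent
{\bf (A5)} $V_n=o(n^3)$, where, with $k,l$ ranging over $\{1,\ldots,n\}$,
\begin{align*}
V_n={}&\sum_{0<l-k<m}\e\big[(\|\e_k\y_l\y_l^\top\|+\|\e_k\Sigma_l\|)
(|\y_k|^2+\tr\Sigma_k)\big]\\
&+\sum_{m\leqslant|l-k|<2m}(\|\e\y_l\y_l^\top\|+\|\e\Sigma_l\|)\,
\e(|\y_k|^2+\tr\Sigma_k).
\end{align*}

\begin{theorem}[{\cite[Theorem 3.1]{Y14}}]\label{mdep}
Assume $(A3)$--$(A5)$ and $m=o(n/\log n)$. Then \eqref{st} holds a.s.
\end{theorem}

For the second extension, return to the matrices of Theorem \ref{main}, whose
columns are i.i.d. Fix $m$, and let $L=L_n$ be a nonrandom real $n\times n$
matrix whose $(k,j)$ entry vanishes unless $0\leqslant k-j<m$. The columns of
$\bY_{pn}L^\top$ then form a moving average. The additional hypothesis is

\smallskip\noindent
{\bf (A6)} $(\|\e\y_p\y_p^\top\|+\|\e\Sigma_p\|)\,\e(|\y_p|^2+\tr\Sigma_p)=o(p^2)$.

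\begin{theorem}[{\cite[Theorem 3.3]{Y14}}]\label{linear}
Assume $(A1)$, $(A2)$ and $(A6)$, and let the entries of $L_n$ be bounded
uniformly in $n$. Then \eqref{st} holds a.s.\ for
\[
S_n=n^{-1}\bY_{pn}L^\top L\bY_{pn}^\top,\qquad
G_n=n^{-1}\bZ_{pn}L^\top L\bZ_{pn}^\top .
\]
\end{theorem}

\section{Proofs}

\noindent{\bf Proof of Theorem \ref{main}.}
Fix $t>1$. For a real $p\times p$ matrix $C\succeq0$, put $R_s=(C+sI)^{-1}$ and
\[
F(C)=\log\det(C+tI)-\log\det(C+I)=\int_1^t\tr R_s\,ds\in[0,p\log t].
\]
The identity $\det(M+xx^\top)=(1+x^\top M^{-1}x)\det M$ gives, for all
$x\in\bR^p$,
\begin{equation}\label{one}
F\Big(C+\frac{xx^\top}n\Big)-F(C)
=\log\frac{1+x^\top R_tx/n}{1+x^\top R_1x/n}\in[-\log t,0],
\end{equation}
where the inclusion holds because $0\preceq R_t\preceq R_1\preceq tR_t$. Hence
replacing $x$ by another vector $u$ changes \eqref{one} by at most $\log t$.
Since $\log(1+a)$ is $1$-Lipschitz for $a\geqslant0$, the change is also at
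most $n^{-1}\sum_{s\in\{1,t\}}|x^\top R_sx-u^\top R_su|$. With
$K=\max\{\log t,\sup_np/n\}$, these two bounds yield
\begin{equation}\label{two}
\Big|F\Big(C+\frac{xx^\top}n\Big)-F\Big(C+\frac{uu^\top}n\Big)\Big|
\leqslant K\sum_{s\in\{1,t\}}
\min\Big\{\frac{|x^\top R_sx-u^\top R_su|}p,1\Big\}.
\end{equation}

\emph{Step 1: expectations.} To compare $\e F(S_n)$ with $\e F(G_n)$, we may
take the pairs of columns $(\y_k,\z_k)$ to be independent copies of
$(\y_p,\z_p)$. With
$C_k=n^{-1}\big(\sum_{i<k}\y_i\y_i^\top+\sum_{i>k}\z_i\z_i^\top\big)$,
\begin{equation}\label{tel}
F(S_n)-F(G_n)=\sum_{k=1}^n
\Big[F\Big(C_k+\frac{\y_k\y_k^\top}n\Big)-F\Big(C_k+\frac{\z_k\z_k^\top}n\Big)\Big].
\end{equation}
For $s\geqslant1$, the matrix $(C_k+sI)^{-1}$ belongs to $\cA_p$ and is
independent of $(\y_k,\z_k)$. Conditioning on $C_k$ and using \eqref{two} and
Proposition \ref{gauss}, we get
\[
|\e F(S_n)-\e F(G_n)|\leqslant2Kn\delta_p=o(n).
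\]

\emph{Step 2: fluctuations.} McDiarmid's inequality \cite{McD} says that if a
function $f$ of $n$ independent random elements changes by at most $c$ when one
of them is changed, then $\p(|f-\e f|>\varepsilon n)\leqslant
2\exp(-2\varepsilon^2n/c^2)$. By \eqref{one}, it applies to each of $F(S_n)$
and $F(G_n)$ with $c=\log t$. The Borel--Cantelli lemma and Step 1 now give
\begin{equation}\label{as}
(F(S_n)-F(G_n))/p\to0\quad\text{a.s.}
\end{equation}

\emph{Step 3: Stieltjes transforms.} Fix an outcome for which \eqref{as} holds
for all rational $t>1$. The functions
\[
d_n(s)=p^{-1}\tr(S_n+sI)^{-1}-p^{-1}\tr(G_n+sI)^{-1}
\]
are holomorphic on $\bC\setminus(-\infty,0]$ and satisfy
$|d_n(s)|\leqslant2/\mathrm{dist}(s,(-\infty,0])$. By Montel's theorem, every
subsequence has a further subsequence converging locally uniformly to a
holomorphic function $d$. By \eqref{as}, $\int_1^td(s)\,ds=0$ for all rational
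$t>1$. So $d$ vanishes on $(1,\infty)$, and hence everywhere. Thus $d_n\to0$,
which is \eqref{st} with $z=-s$. Q.e.d.

\medskip
In the remaining proofs Step 3 does not change, so only Steps 1 and 2 have to
be checked. Both steps involve only the separate laws of $S_n$ and $G_n$. We
may therefore assume that the $\w_k$ are independent of all the pairs
$(\y_j,\Sigma_j)$.

\medskip\noindent{\bf Proof of Remark 1.}
Let $\delta_{pk}$ be $\delta_p$ computed for $(\y_k,\z_k)$. By \eqref{delta},
(A3), (A4) and the bound $\|\xi\|_0\leqslant\varepsilon+\p(|\xi|>\varepsilon)$,
\begin{equation}\label{avg}
\sum_{k=1}^n\delta_{pk}=o(n).
\end{equation}
Step 1 holds with this sum in place of $n\delta_p$, and Step 2 is unchanged.
Q.e.d.

\medskip\noindent{\bf Proof of Theorem \ref{mdep}.}
The bound in the next lemma is summable in $n$ when $m=o(n/\log n)$, so it
replaces McDiarmid's inequality in Step 2.

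\begin{lemma}\label{block}
Let $x_1,\ldots,x_n\in\bR^p$ be $m$-dependent, $m\leqslant n$, and
$f=F(n^{-1}\sum_ix_ix_i^\top)$. Then
$\p(|f-\e f|>\varepsilon n)\leqslant2\exp\big(-\varepsilon^2n/(16m\log^2t)\big)$
for all $\varepsilon>0$.
\end{lemma}

We turn to Step 1. The triples $(\y_k,\Sigma_k,\w_k)$ are $m$-dependent.
Applying the definition twice, we see that the triples indexed by an interval
are independent of the family of all triples at distance at least $m$ from it.

Fix $k$ and $s\in\{1,t\}$. Write $x_i=\y_i$ for $i<k$ and $x_i=\z_i$ for $i>k$.
Put
\[
C_k'=\frac1n\sum_{|i-k|\geqslant2m}x_ix_i^\top,\qquad
R=(C_k+sI)^{-1},\qquad Q=(C_k'+sI)^{-1}.
\]
Then $Q\in\cA_p$ is independent of $(\y_k,\z_k)$. The inequality
$0\preceq I-(I+B)^{-1}\preceq B$, applied to
$B=Q^{1/2}(C_k-C_k')Q^{1/2}\succeq0$, gives
$0\preceq Q-R\preceq Q(C_k-C_k')Q$. Thus
\[
|u^\top Ru-u^\top Qu|\leqslant\frac1n\sum_{0<|i-k|<2m}(x_i^\top Qu)^2,
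\qquad u\in\{\y_k,\z_k\}.
\]
Together with \eqref{two} and \eqref{tel}, this yields
\begin{equation}\label{err}
|\e F(S_n)-\e F(G_n)|\leqslant2K\sum_{k}\delta_{pk}
+\frac K{np}\sum_{k,s,u}\ \sum_{0<|i-k|<2m}\e(x_i^\top Qu)^2 .
\end{equation}

If $m\leqslant|i-k|<2m$, then $u$ is independent of $(Q,x_i)$, so
$\e(x_i^\top Qu)^2\leqslant\|\e uu^\top\|\,\e|x_i|^2$. This is at most the
corresponding term of the second sum in $V_n$.

If $0<|i-k|<m$, then $Q$ is independent of $(x_i,u)$, and we may treat it as
nonrandom. Let $a<b$ be the indices $i,k$ in increasing order. For
$j\in\{a,b\}$, put $M_j=\y_j\y_j^\top$ if the vector with index $j$ among
$x_i,u$ is $\y_j$, and $M_j=\Sigma_j$ if it is $\z_j$. Integrating out
$\w_a,\w_b$ and then conditioning on the first $a$ pairs, we get
\[
\e(x_i^\top Qu)^2=\e\tr(QM_aQM_b)\leqslant\e\big[\|\e_aM_b\|\tr M_a\big].
\]
This is at most the corresponding term of the first sum in $V_n$.

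Each term of $V_n$ is used at most eight times. Hence the right side of
\eqref{err} is at most $2K\sum_k\delta_{pk}+8KV_n/(np)$, which is $o(n)$ by
\eqref{avg} and (A5). Q.e.d.

\medskip\noindent{\bf Proof of Theorem \ref{linear}.}
We show that each column still enters through a single rank-one term. Let
$\ell_1,\ldots,\ell_n$ be the columns of $L$, and choose $\Lambda\geqslant1$
with $|\ell_j|\leqslant\Lambda$ for all $j$ and $n$. If $X$ has columns $x_j$,
then $XL^\top=\sum_jx_j\ell_j^\top$. When $\ell_k=0$, this does not involve
$x_k$. Otherwise, put $e=\ell_k/|\ell_k|$ and write
\[
n^{-1}XL^\top LX^\top=C+n^{-1}(|\ell_k|x_k+c)(|\ell_k|x_k+c)^\top,
\]
where
\[
C=n^{-1}XL^\top(I-ee^\top)LX^\top\succeq0,\qquad
c=\sum_{0<|j-k|<m}(\ell_j^\top e)\,x_j .
\]
Here we used that $\ell_j^\top e=0$ for $|j-k|\geqslant m$. Since
$(I-ee^\top)\ell_k=0$, neither $C$ nor $c$ depends on $x_k$. So \eqref{one}
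gives Step 2 as before.

For Step 1, exchange the columns one at a time. At the $k$th exchange,
$x_j=\y_j$ for $j<k$ and $x_j=\z_j$ for $j>k$, and $(C,c)$ is independent of
$(\y_k,\z_k)$. Apply \eqref{two} with $x=|\ell_k|\y_k+c$ and
$u=|\ell_k|\z_k+c$. We have
\[
x^\top R_sx-u^\top R_su=|\ell_k|^2(\y_k^\top R_s\y_k-\z_k^\top R_s\z_k)
+2|\ell_k|\,c^\top R_s(\y_k-\z_k).
\]
By independence and (A6), uniformly in $k$,
\[
\e(c^\top R_s\y_k)^2+\e(c^\top R_s\z_k)^2
\leqslant(\|\e\y_p\y_p^\top\|+\|\e\Sigma_p\|)\,\e|c|^2=o(p^2),
\]
because $\e|c|^2\leqslant(2m\Lambda)^2\,\e(|\y_p|^2+\tr\Sigma_p)$. Therefore
\[
|\e F(S_n)-\e F(G_n)|\leqslant2Kn(\Lambda^2\delta_p+o(1))=o(n).
\]
Q.e.d.

\appendix
\section{Appendix}

\noindent{\bf Proof of Proposition \ref{gauss}.}
Let $A\in\cA_p$ and $B=\Sigma_p^{1/2}A\Sigma_p^{1/2}$, so that
$0\preceq B\preceq\Sigma_p$. Given $\Sigma_p$, the form
$\z_p^\top A\z_p=\w_p^\top B\w_p$ has mean $\tr(\Sigma_pA)$ and variance
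$2\tr(B^2)\leqslant2\tr(\Sigma_p^2)$. The conditional Jensen inequality and
subadditivity of $\|\cdot\|_0$ give \eqref{delta}. Its last term tends to zero
by (A2). For the other term, apply (A1) to matrices $A_p$ that attain the
supremum up to $1/p$. Q.e.d.

\medskip\noindent{\bf Proof of Lemma \ref{block}.}
This is the usual block martingale argument (compare \cite{BMP}). Let
$\cG_j=\sigma(x_i:i\leqslant jm)$ for $0\leqslant j\leqslant N=\lceil n/m\rceil$.
Let $f_j$ be $f$ computed without the vectors $x_i$,
$(j-1)m<i\leqslant(j+1)m$. By $m$-dependence,
$\e(f_j|\cG_j)=\e(f_j|\cG_{j-1})$. By \eqref{one},
$0\leqslant f_j-f\leqslant c:=2m\log t$. Hence the $N$ martingale differences
$\e(f|\cG_j)-\e(f|\cG_{j-1})$ are at most $c$ in absolute value. Azuma's
inequality \cite{Az} gives
$\p(|f-\e f|>\varepsilon n)\leqslant2\exp(-\varepsilon^2n^2/(2Nc^2))$, and
$Nm\leqslant2n$. Q.e.d.

\end{document}
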